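# Where the supersolid ends: the coherence threshold of soft-core bosons in a bubble trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of soft-core bosons on a spherical shell show polyhedral cluster phases that are supersolid at moderate coupling and insulating at strong coupling. We prove that both phases occur in the exact many-body Gibbs state, and we determine how their boundary moves with the particle number $N$. For penetrable spheres, at every radius outside a discrete set, coherence between clusters is lost at a dimensionless coupling of order $(\ln N)^2$. For a class of smooth interactions we also find the exact constant. The coherence between antipodal points jumps from one to zero at the coupling $(\ln N/S)^2$, where $S$ is the tunneling action between neighboring clusters. This class includes Rydberg-dressed atoms in two ranges of radii, where the clusters form a regular octahedron or icosahedron.

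---

A supersolid has to maintain a common phase across a density pattern of its own making. The two requirements compete, since the repulsion that gathers particles into clusters also raises barriers between them. Bubble traps are a natural setting for this competition: a spherical shell has no edge, and nothing pins the pattern.

Polyhedral cluster states on a sphere were predicted by variational mean-field theory [1]. Ciardi, Cinti, Pellicane, and Prestipino [2] then found a superfluid–supersolid–insulator sequence in path-integral simulations of up to 120 penetrable bosons. They compared it with the planar case, where coherence is lost at an interaction strength $\alpha\approx22$ [3]. Later simulations have covered gravity [4], multilayers with up to 1800 particles [5], and Rydberg-dressed interactions [6]. As noted in [6], an isolated cluster is itself superfluid, so the insulating boundary has to be drawn at a conventional value of the superfluid fraction.

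The rigorous results closest to this problem do not reach that boundary. Cluster formation and reduced rotational inertia are known within Gross–Pitaevskii theory [7,8], which presupposes one coherent condensate. That theory follows from the many-body problem at fixed coupling [9]. Localization and number squeezing at weak tunneling have been proved for ground states in an external double well [10].

In this letter we locate the loss of coherence in the many-body problem, at positive temperature and with barriers generated by the particles alone. To our knowledge, this is the first rigorous determination of the supersolid–insulator boundary for soft-core bosons.

We take the thin-shell limit of the model in [2]. Lengths are measured in units of the radius $R$, and energies and temperatures in units of $\lambda/R^2$, where $\lambda=\hbar^2/2m$. The Hamiltonian on the unit sphere is

$$H=-\sum_{j=1}^N\Delta_j+\frac gN\sum_{i<j}v(x_i\cdot x_j),\qquad 0\le v\le1. \tag{1}$$

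For a core of height $\epsilon$ and diameter $\sigma$, the coupling is $g=N\epsilon R^2/\lambda$, and the parameter of [2,3] is $\alpha=g\sigma^4/8\pi R^4$. We fix $v$ and any temperature $T=1/\beta>0$, and let

$$N\to\infty,\qquad g\to\infty,\qquad g\le\sqrt N,\qquad \frac{\sqrt g}{\ln N}\to s\in[0,\infty]. \tag{2}$$

Let $\Gamma$ be the bosonic Gibbs state and $\gamma$ its one-body density matrix, normalized to unit trace. By rotational invariance, $G(\vartheta)=4\pi\gamma(x,y)$ depends only on the angle $\vartheta=\angle(x,y)$, and $G(0)=1$.

Spatial order is described by the empirical density $\nu_X=N^{-1}\sum_j\delta_{x_j}$. We compare it with the set $\mathcal M$ of probability measures that minimize

$$D(\nu)=\iint v(x\cdot y)\,d\nu(x)\,d\nu(y),$$

and we write $\mu_0=\min D$. We call a cluster phase *supersolid* if $\gamma$ has off-diagonal order between different clusters, and *insulating* otherwise.

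We begin with the penetrable spheres of [2]. Here $v=1$ for $\angle(x,y)<\theta=2\arcsin(\sigma/2R)$, and $v=0$ otherwise. Let $\theta_M$ be the largest possible minimum angle among $M$ points of the sphere. Outside a discrete set of radii $R>\sigma/2$, there is an $M\ge2$ with $\theta_{M+1}<\theta<\theta_M$.

The elements of $\mathcal M$ then consist of $M$ clusters of equal mass, with diameters smaller than $\theta$ and mutual distances at least $\theta$. This classical fact is due to Aftalion, Blanc, and Jerrard in flat space [7]. Coherence between different clusters is therefore measured by

$$\mathcal O=\frac12\int_\theta^\pi G(\vartheta)\sin\vartheta\,d\vartheta .$$

**Theorem 1.** *For penetrable spheres with $\theta_{M+1}<\theta<\theta_M$, the density $\nu_X$ approaches $\mathcal M$ weakly, in probability, in the limit (2). Moreover,*

$$\liminf\mathcal O>0\quad\text{if } s<\frac{\sqrt M}{16\,\theta},\qquad\qquad \mathcal O\to0\quad\text{if } s>\frac{\sqrt M}{\theta-\theta_{M+1}} .$$

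The insulating boundary thus does not stay at a fixed $\alpha$ as the density increases. It recedes as $(\ln N)^2$.

We now turn to smooth interactions, for which the threshold can be found exactly. Call $v\in C^\infty[-1,1]$ *polyhedral* if $v=p+r$, with one of the following two choices ($P_\ell$ are the Legendre polynomials).

- *Octahedral, $M=6$:* $p=\sum_{\ell\le3}p_\ell P_\ell$ with $p_1,p_2,p_3>0$, and $r(t)$ is $(1-t^2)t^2$ times a strictly positive smooth function.
- *Icosahedral, $M=12$:* $p=\sum_{\ell\le5}p_\ell P_\ell$ with $p_1,\dots,p_5>0$, and $r(t)$ is $(1-t^2)(5t^2-1)^2$ times a strictly positive smooth function.

Let $a_1,\dots,a_M$ be the vertices of the corresponding regular polyhedron. Define

$$W(x)=\frac1M\sum_{i}v(x\cdot a_i)-\mu_0,\qquad S=2\inf\int\sqrt W\,dl, \tag{3}$$

where the infimum runs over paths from a vertex to the boundary of its Voronoi cell. The function $W$ is nonnegative and vanishes only at the vertices, so $S>0$.

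**Theorem 2.** *Let $v$ be polyhedral. In the limit (2), $\nu_X$ approaches $M^{-1}\sum_i\delta_{a_i}$ up to a rotation, weakly and in probability, and*

$$G(\pi)\longrightarrow\begin{cases}1,& s<1/S,\\ 0,& s>1/S.\end{cases}$$

*The Rydberg-dressed interaction $[1+(|\mathbf r-\mathbf r'|/\sigma)^6]^{-1}$ is octahedral for all radii in an open interval around $R=\sqrt{7/8}\,\sigma$. It is icosahedral in an open interval around $R=\sqrt{7/4}\,\sigma$.*

In the notation of [2], the boundary lies at

$$\alpha_c=\frac{\sigma^4}{8\pi R^4S^2}(\ln N)^2\,[1+o(1)].$$

Polyhedral order persists across it. On the coherent side of both theorems, condensation is complete once the pattern is specified; see Eq. (14). That side also holds at $T=0$, since its proof uses only upper bounds on the energy.

The threshold has a familiar interpretation: the Josephson energy $Ne^{-S\sqrt g}$ falls below the temperature [11,12]. Proving this requires control of an exponentially small part of an energy of order $Ng$. On the coherent side, we localize the collective modes that generate the lattice and reach an energy accuracy of $N^{\delta}$, for any $\delta>0$ when $v$ is smooth. On the insulating side, we prove a tunneling estimate directly for the Gibbs state. It shows that the phase of one cluster can be reversed at vanishing cost.

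To conclude, soft-core bosons on a sphere have both a supersolid and an insulating cluster phase, and the supersolid window widens without bound as $N$ grows. The results are asymptotic and concern a thin shell without gravity. They characterize the phases by one-body coherence and do not give the superfluid fraction. The exact constant for penetrable spheres, the insulating side at $T=0$, and the dipolar case are not settled here.

# Supplemental Material

This part contains the proofs. We treat spatial order first, then the coherent and insulating regimes, and finally the Rydberg-dressed interaction.

Constants $C,c>0$ do not depend on $N$ or $g$. We write $v*\nu(x)=\int v(x\cdot y)\,d\nu(y)$, and $\langle\cdot\rangle$ is the Gibbs average. For normalized real $u$, set

$$\mathcal E[u]=\int|\nabla u|^2+\frac g2D(u^2),\qquad E=\inf\mathcal E .$$

The Sobolev embeddings $H^1\subset L^4$ and $W^{1,4/3}\subset H^{1/2}$ give

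$$\|u^2\|_{H^{1/2}}\le C(1+\|\nabla u\|_2^2). \tag{4}$$

## Cluster order

*Penetrable spheres.* We adapt the argument of [7]. The functional $D$ is weakly lower semicontinuous, so $\mathcal M$ is nonempty and compact. Equal masses at $M$ separated points show that $\mu_0\le1/M$.

Let $\nu\in\mathcal M$. Varying toward a point mass gives $v*\nu\ge\mu_0$ everywhere. Equality holds $\nu$-almost everywhere, and hence on the support by lower semicontinuity.

Take a maximal subset of the support with mutual angles at least $\theta$. It has $k\le M$ points. The open caps of radius $\theta$ around them cover the support, and each has mass $\mu_0$. Thus $1\le k\mu_0\le1$, so $k=M$, $\mu_0=1/M$, and no point of the support lies in two caps.

Any separated pair extends to such a subset. Being closer than $\theta$ is therefore an equivalence relation on the support. Its classes $\mathcal C_1,\dots,\mathcal C_M$ are compact and have mass $1/M$.

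Finally, since $\theta<\theta_M$, fixed smooth bumps around an optimal packing give

$$E\le g\mu_0/2+C. \tag{5}$$

*Polyhedral interactions.* The kernels $P_\ell(x\cdot y)$ are positive semidefinite and $r\ge0$, so $D(\nu)\ge p_0$. This is the linear-programming method, in its version for measures [13]. Equality requires two conditions:

- the harmonics of $\nu$ of degrees $1,\dots,\deg p$ vanish;
- all inner products in the support are zeros of $r$.

The measure $\nu_0=M^{-1}\sum_i\delta_{a_i}$ satisfies both. Hence $\mu_0=p_0$ and $W=r*\nu_0\ge0$.

Let $\nu\in\mathcal M$ and suppose $r*\nu(x)=0$. The law of $x\cdot y$ under $\nu$ lives on the three or four zeros of $r$, and its moments determine it. Its weights are $(1,4,1)/6$ or $(1,5,5,1)/12$, so $\nu(\{x\})=1/M$.

It follows that $W$ vanishes only at the vertices. It also follows that every minimizer has $M$ equal atoms, with mutual angles at least $\pi/2$ or $\arccos(1/\sqrt5)$, respectively. Such points form the regular polyhedron [14], so $\mathcal M$ consists of the rotations of $\nu_0$.

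**Lemma 1.** *For polyhedral $v$, $E=g\mu_0/2+O(\sqrt g)$. If $u\ge0$ and $\mathcal E[u]\le E+1$, then $\int u(x)u(-x)\,dx\to1$ as $g\to\infty$.*

*Proof.* Near $a_i$, use as coordinate the projection $\zeta$ of $x$ onto $a_i^\perp$. Let $Q_{ij}(\zeta)$ be the quadratic Taylor term of $r(x\cdot a_j)$ at $a_i$. Fourfold or fivefold symmetry gives $M^{-1}\sum_jQ_{ij}=\kappa|\zeta|^2$, and $\kappa>0$ because $r'(1)<0$.

As a trial function, place identical truncated Gaussians $e^{-\sqrt{\kappa g}|\zeta|^2/2}$ at the vertices. The density is a zonal convolution of $\nu_0$, so $p$ contributes exactly $p_0$ to $D$. Expanding $r$ gives

$$E\le g\mu_0/2+2\sqrt{\kappa g}+o(\sqrt g). \tag{6}$$

For $u$ as in the statement, $D(u^2)\to\mu_0$. After rotations, $u^2\to\nu_0$. Take a smooth quadratic partition of unity that localizes $u$ into pieces $u_i$ in caps of small radius $\delta$ around the vertices, plus a remainder supported away from them. The kinetic cost is at most $C_\delta$, and $\|u_i\|^2\to1/M$. Let $\bar\zeta_i$ and $\varsigma_i^2$ be the mean and total variance of $\zeta$ under $u_i^2/\|u_i\|^2$.

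For independent $x,y$ drawn from pieces $i,j$, with coordinates $\zeta,\zeta'$, we claim

$$\mathbb E\,r(x\cdot y)\ge \mathbb E\,Q_{ij}(\zeta-\bar\zeta_i)+\mathbb E\,Q_{ji}(\zeta'-\bar\zeta_j)-C\delta(\varsigma_i^2+\varsigma_j^2)+c\,\mathbf 1_{a_j=-a_i}|\bar\zeta_i+\bar\zeta_j|^2 .$$

For $a_j=\pm a_i$, this follows from $1\mp x\cdot y\ge|\zeta\mp\zeta'|^2/2$.

Otherwise $t_{ij}=a_i\cdot a_j$ is a double zero, and $r(t)\ge(1-C\delta)r''(t_{ij})(t-t_{ij})^2/2$ in the relevant range. By independence,

$$\mathbb E(x\cdot y-t_{ij})^2\ge\operatorname{Var}(x\cdot\mathbb Ey)+\operatorname{Var}(y\cdot\mathbb Ex).$$

The difference $x\cdot\mathbb Ey-\zeta\cdot a_j$ is $C\delta$-Lipschitz in $\zeta$, and likewise with $x$ and $y$ exchanged. This proves the claim.

Summing over $i,j$, with $C$ and $c$ independent of $\delta$, we get for large $g$

$$\mathcal E[u]-\frac{g\mu_0}2\ge(1-C\delta)\sum_i\int\!\big(|\nabla u_i|^2+\kappa g|\zeta-\bar\zeta_i|^2u_i^2\big)d^2\zeta+cg\!\!\sum_{a_j=-a_i}\!\!|\bar\zeta_i+\bar\zeta_j|^2-C_\delta .$$

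Each oscillator has ground energy $2\sqrt{\kappa g}$ and an equal gap. Let $u_i^\perp$ be the part of $u_i$ orthogonal to the Gaussian ground state. Comparison with (6) gives

$$\sum_i\|u_i^\perp\|^2+\sqrt g\sum_{a_j=-a_i}|\bar\zeta_i+\bar\zeta_j|^2\le C\delta+o(1).$$

Opposite pieces are thus close to positive Gaussians of equal mass, whose centers are antipodal on the scale of their width $g^{-1/4}$. Hence $\|u-u(-\,\cdot)\|^2\le C\delta+o(1)$, and $\delta$ is arbitrary. ∎

*The Gibbs state.* A product trial state shows that the free energy is at most $NE$. The ideal gas at inverse temperature $b$ has

$$\ln Z_{\rm id}\le-\sum_{\ell\ge1}(2\ell+1)\ln\big(1-e^{-b\ell(\ell+1)}\big)\le C/b .$$

By the Gibbs variational principle and $v\ge0$, the entropy of $\Gamma$ is at most $b\langle H\rangle+C/b$. Choosing $b=N^{-1/2}$ gives

$$\langle H\rangle\le NE+Cg\sqrt N . \tag{7}$$

Since $g\le\sqrt N$, it follows that

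$$\langle-\Delta_1\rangle+\frac g2\big(\langle D(\nu_X)\rangle-\mu_0\big)\le E-\frac{g\mu_0}2+C. \tag{8}$$

By (5) or (6), $\langle D(\nu_X)\rangle\to\mu_0$. Outside any neighborhood of $\mathcal M$, the excess $D-\mu_0$ has a positive lower bound. This proves the statements on spatial order in both theorems. For penetrable spheres, (8) also gives $\langle-\Delta_1\rangle\le C$.

## The coherent regime

In this section $s<\infty$, so $g=O(\ln^2N)$. Fix a small $\delta>0$.

*Localizing the collective modes.* Truncate $v=\sum_\ell v_\ell P_\ell$ at degree $L$, and call the result $v^L$. Define $D_L$, $\mathcal E_L$, and $E_L$ with $v^L$ in place of $v$, and set

$$H_L=-\sum_j\Delta_j+\tfrac12gND_L(\nu_X).$$

Separating the coefficients by sign, the addition theorem gives

$$v^L(x\cdot y)=\Phi_+(x)\cdot\Phi_+(y)-\Phi_-(x)\cdot\Phi_-(y).$$

The vector $\Phi_-$ has $n_L\le(L+1)^2$ components. With $\Lambda=\sum_{\ell\le L}|v_\ell|$, we have $|\Phi_\pm|^2\le\Lambda$, and $|\nabla\Phi_-|^2$ is a constant at most $L(L+1)\Lambda$. We write $\Phi_\pm(\nu)=\int\Phi_\pm\,d\nu$.

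For $\xi\in\mathbb R^{n_L}$, define

$$e(\xi)=\min_u\Big\{\mathcal E_L[u]+\frac g2|\xi-\Phi_-(u^2)|^2\Big\}. \tag{9}$$

This functional is convex in $u^2$ and has a unique positive minimizer $u_\xi$. That minimizer is the ground state, with eigenvalue zero, of

$$h_\xi=-\Delta+gU_\xi-\mu_\xi,\qquad U_\xi=\Phi_+(u_\xi^2)\cdot\Phi_+-\xi\cdot\Phi_- ,$$

where $\mu_\xi$ is the Lagrange multiplier. Dropping the square $|\Phi_+(\nu_X)-\Phi_+(u_\xi^2)|^2$ gives

$$H_L+\frac{gN}2|\xi-\Phi_-(\nu_X)|^2\ge H_\xi:=Ne(\xi)+\sum_j(h_\xi)_j .$$

Now introduce

$$J_\xi(X)=(N/2\pi)^{n_L/4}\exp\big[-N|\xi-\Phi_-(\nu_X)|^2/4\big].$$

Gaussian integration yields

$$\int J_\xi^2\,d\xi=1,\qquad\int|\nabla_XJ_\xi|^2d\xi=\frac{|\nabla\Phi_-|^2}4,\qquad\int|\xi-\Phi_-(\nu_X)|^2J_\xi^2\,d\xi=\frac{n_L}N .$$

The IMS localization formula therefore implies

$$H_L+CL^2(\Lambda+g)\ge\int J_\xi H_\xi J_\xi\,d\xi . \tag{10}$$

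Let $\mathbb P(d\xi)=\langle J_\xi^2\rangle d\xi$, and let $\gamma_\xi$ be the normalized one-body matrix of $J_\xi\Gamma J_\xi$. Averaging (10) in $\Gamma$ gives

$$\int\big[e(\xi)-E_L+\operatorname{Tr}h_\xi\gamma_\xi\big]\mathbb P(d\xi)\le\varepsilon_N:=\frac{\langle H_L\rangle+CL^2(\Lambda+g)}N-E_L . \tag{11}$$

Both $e(\xi)-E_L$ and the trace are nonnegative.

The localization barely changes $\gamma$. The kernel of $\int\gamma_\xi\,d\mathbb P$ is $\gamma(x,y)e^{-|\Phi_-(x)-\Phi_-(y)|^2/8N}$. This is the average of $e^{ik\cdot\Phi_-}\gamma e^{-ik\cdot\Phi_-}$ over a Gaussian vector $k$ of covariance $1/4N$. Hence

$$\Big\|\gamma-\int\gamma_\xi\,d\mathbb P\Big\|_1\le\sqrt{\Lambda/N}. \tag{12}$$

**Lemma 2.** *For penetrable spheres and $L=\lfloor N^{1/4}\rfloor$, one has $\varepsilon_N\le CgN^{-1/4}$. For smooth $v$ and $L=\lfloor N^\delta\rfloor$, one has $\varepsilon_N\le N^{-1+3\delta}$ for large $N$. In both cases, $\mathcal E_L[u]\le E_L+o(1)$ implies $\mathcal E[u]\le E+o(1)$.*

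*Proof.* For penetrable spheres and $\ell\ge1$,

$$v_\ell=\tfrac12\big[P_{\ell-1}(\cos\theta)-P_{\ell+1}(\cos\theta)\big]=O(\ell^{-1/2}).$$

Thus $\Lambda\le C\sqrt L$ and $\|v-v^L\|_{H^{-1/2}}\le C/L$. By (4),

$$|\mathcal E_L[u]-\mathcal E[u]|\le\frac{Cg}L\big(1+\mathcal E[u]-g\mu_0/2\big).$$

With (5), this gives $E_L=E+O(g/L)$ and the last assertion. Applying (4) in one particle coordinate, and using $\langle-\Delta_1\rangle\le C$, gives $\langle H_L\rangle\le\langle H\rangle+g\Lambda+CgN/L$. The bound on $\varepsilon_N$ now follows from (7).

For smooth $v$, $\Lambda\le C$ and $\|v-v^L\|_\infty$ decays faster than any power of $N$. Hence $|E-E_L|\le1/N$, $\|H-H_L\|\le Cg$, and the last assertion is immediate. It remains to improve (7).

Let $Z(b)=\operatorname{Tr}e^{-bH}$ with $b=\beta/2$. Apply (10) and Jensen's inequality to each eigenstate of $H$, and sum. This gives

$$Z(b)\le e^{CgL^2}(N/2\pi)^{n_L/2}\int\operatorname{Tr}e^{-bH_\xi}\,d\xi .$$

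The eigenvalues of $h_\xi$ are nonnegative and differ from those of $-\Delta$ by at most $Cg(1+|\xi|)$. In the bosonic trace, bound the factor of each of the lowest $Cg(1+|\xi|)$ modes by $N+1$. The remaining modes have a bounded product. Also, (9) gives $e(\xi)\ge E_L+\frac g2(|\xi|-C)_+^2$.

For large $N$, these facts imply $\operatorname{Tr}e^{-bH_\xi}\le e^{-bNE}N^{Cg}e^{-|\xi|^2}$. Therefore $\ln Z(b)\le-bNE+CgL^2\ln N$. Since $e^{b\langle H\rangle}\le Z(b)/Z(\beta)$ and $Z(\beta)\ge e^{-\beta NE}$, we obtain

$$\langle H\rangle\le NE+CgL^2\ln N ,$$

which proves the bound. ∎

Call $\xi$ *typical* if the integrand in (11) is at most $N^\delta$ times the bound in Lemma 2. By Markov's inequality, $\xi$ is typical with probability tending to one. For typical $\xi$, (9) and Lemma 2 give

$$\mathcal E[u_\xi]\le E+o(1),\qquad \|U_\xi-v^L*u_\xi^2\|_\infty\le\sqrt\Lambda\,|\xi-\Phi_-(u_\xi^2)|\to0. \tag{13}$$

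**Lemma 3.** *Uniformly over typical $\xi$, the gap of $h_\xi$ is at least $e^{-[S_*+o(1)]\sqrt g}$. Here $S_*=4\theta/\sqrt M$ for penetrable spheres, and $S_*=S$ for polyhedral $v$.*

*Proof.* It suffices to treat sequences of typical $\xi$ along which $u^2=u_\xi^2$ converges weakly to some $\nu\in\mathcal M$. For penetrable spheres the convergence also holds in $L^2$, by (4), (5), and compactness.

In both cases, (13) gives $U_\xi\to v*\nu$ uniformly and $\mu_\xi/g\to\mu_0$. Put $V=gU_\xi-\mu_\xi$, so that $\|V\|_\infty\le Cg$. From $u=e^{-h_\xi/g}u$ we get $\|u\|_\infty^2\le Cg$. If $\psi$ is a real normalized first excited state, then

$$\text{gap}=\int u^2|\nabla(\psi/u)|^2 .$$

*Penetrable spheres.* An open cap of radius $\theta$ meets at most five clusters. Indeed, among six points of the cap, two subtend at most $60^\circ$ at its center. They are closer than $\theta$, because the exponential map of the sphere does not increase distances. Thus $V\le[4/M+o(1)]g$.

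Every such cap carries $u^2$-mass at least $1/M-o(1)$, so the integral of $u$ over it is at least $c/\sqrt g$. The heat kernel of the sphere at time $b$ is at least $(4\pi b)^{-1}e^{-\angle(x,y)^2/4b}$ [15]. The Feynman–Kac formula then gives

$$u(x)\ge \frac{c}{b\sqrt g}\exp\Big[-b\max V-\frac{\theta^2}{4b}\Big].$$

Taking $b=\frac\theta4\sqrt{M/g}$ yields $\min u\ge e^{-[2\theta/\sqrt M+o(1)]\sqrt g}$. By the Poincaré inequality, the gap is at least $2(\min u/\max u)^2$, as required.

*Polyhedral interactions.* Rotate so that $\nu=\nu_0$. Then $V/g\to W$ uniformly. Also $\|\Delta V\|_\infty\le Cg$, because $\sum_\ell\ell^4|v_\ell|<\infty$ and $|\xi|\le C$.

We use a gradient estimate of Li–Yau type [15]. Set $\Theta=|\nabla\ln u|^2-V=-\Delta\ln u$. Bochner's formula in two dimensions gives

$$\Delta\Theta\ge\Theta^2-2\nabla\ln u\cdot\nabla\Theta-\Delta V .$$

At a maximum of $\Theta$, this forces $\Theta\le C\sqrt g$. Hence $|\nabla\ln u|\le\sqrt g\,[\sqrt W+o(1)]$ uniformly.

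Let $d(x)$ be the distance from $x$ to the set of vertices in the Agmon metric $\sqrt W\,dl$. Within distance $o(1)$ of each vertex there is a point where $u\ge c$. Integrating along paths gives, uniformly in $x$,

$$u(x)\ge e^{-[d(x)+o(1)]\sqrt g}.$$

Each Voronoi wall lies in a mirror plane of the polyhedron, and the symmetry group is transitive on edges. Reflecting a nearly optimal path in (3) therefore joins each pair of adjacent vertices. So, for any $\tau>0$, there is a connected smooth open set $B$ that contains all vertices and on which $d<S/2+\tau$.

We may assume that the gap is at most one. Then $\int W\psi^2\to0$, so both $u$ and $\psi$ concentrate in $B$. Let $\bar\phi$ be the mean of $\psi/u$ over $B$. The Poincaré inequality on this fixed set gives

$$\text{gap}\ge\frac{c_B\,e^{-(S+3\tau)\sqrt g}}{\|u\|_\infty^2}\int_B|\psi-\bar\phi u|^2 .$$

The last integral is at least $1/2$, since $\psi$ and $u$ are asymptotically orthonormal on $B$. Let $\tau\to0$. ∎

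*Coherence in Theorems 1 and 2.* We have $1-\langle u_\xi,\gamma_\xi u_\xi\rangle\le\operatorname{Tr}h_\xi\gamma_\xi/\text{gap}$. For typical $\xi$ and small $\delta$, this tends to zero if $sS_*<1/4$ in the penetrable case, or if $sS<1$ in the polyhedral case. These are the stated conditions. With (12),

$$\Big\|\gamma-\int|u_\xi\rangle\langle u_\xi|\,\mathbb P(d\xi)\Big\|_1\to0 . \tag{14}$$

For polyhedral $v$, $G(\pi)$ is the expectation in $\gamma$ of the antipodal map. Lemma 1 and (13) give $G(\pi)\to1$.

For penetrable spheres, let $I_k=\iint_{\angle(x,y)\ge\theta}[u_\xi(x)u_\xi(y)]^k$. For typical $\xi$, $I_2\to1-1/M$, while $I_4\le C$ by (4) and (5). Hölder's inequality gives $I_1\ge I_2^{3/2}I_4^{-1/2}\ge c$. By (14), $\mathcal O=(4\pi)^{-1}\int I_1\,d\mathbb P+o(1)$, so $\liminf\mathcal O>0$. ∎

## The insulating regime

Here $s>0$, so $\ln N=o(g)$. Write $H=-\Delta_1+V_1+H'$, where $V_1=(g/N)\sum_{j\ge2}v(x_1\cdot x_j)$. Let $Z$ and $Z'$ be the bosonic partition functions of $H$ and $H'$. Define $\mu=-T\ln(Z/Z')$ and $Z_1=\operatorname{Tr}e^{\beta\Delta}$.

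The first step is a thermal version of Agmon's estimate [16].

**Lemma 4.** *Let $f>0$ be Lipschitz and symmetric in $x_2,\dots,x_N$, and put $n=\langle f^2\rangle$. Then*

$$\big\langle f^2(V_1-\mu)-|\nabla_Xf|^2\big\rangle\le Tn\ln\big(Z_1\|f\|_\infty^2/n\big).$$

*Proof.* Let $\Psi_k$ be the eigenstates of $H$, with energies $E_k$ and weights $w_k=e^{-\beta E_k}/Z$. Set $H_0=-\Delta_1+H'$, acting on functions symmetric in the last $N-1$ variables. The identity $\langle f\Psi_k,(H-E_k)f\Psi_k\rangle=\langle\Psi_k,|\nabla_Xf|^2\Psi_k\rangle$ shows that the left side of the lemma equals

$$\mathcal L=-\sum_kw_k\langle f\Psi_k,(H_0-E_k+\mu)f\Psi_k\rangle .$$

Since $w_ke^{\beta(E_k-\mu)}=1/Z'$, Jensen's inequality gives

$$e^{\beta\mathcal L/n}\le\frac1{nZ'}\sum_k\langle f\Psi_k,e^{-\beta H_0}f\Psi_k\rangle\le\frac{Z_1\|f\|_\infty^2}n .\qquad∎$$

**Lemma 5.** $\mu\le g\mu_0+o(g)$.

*Proof.* All permutations contribute positively to $Z$. Keeping those that fix particle 1 gives $Z\ge N^{-1}\operatorname{Tr}e^{-\beta H}$, where the trace is now over functions symmetric in $X'=(x_2,\dots,x_N)$.

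Choose a Lipschitz function $\bar v$ with $v\le\bar v\le1$, taking $\bar v=v$ in the smooth case. Put $\bar U=\bar v*\nu_{X'}$. For a constant $K$, define

$$\varphi(x_1;X')^2=e^{-K\bar U(x_1)}\Big/\int e^{-K\bar U}.$$

The products of $\varphi$ with the eigenstates of $H'$ are orthonormal. The Peierls and Jensen inequalities give

$$\mu\le T\ln N+\Big\langle\int\big(|\nabla_X\varphi|^2+g\bar U\varphi^2\big)dx_1\Big\rangle',$$

where the prime denotes the Gibbs state of $H'$.

The gradient term is bounded for fixed $K$ and $\bar v$. The functions $\bar U$ are uniformly Lipschitz, so $\int\bar U\varphi^2-\min\bar U\to0$ uniformly as $K\to\infty$. Finally, $\min\bar U\le\int\bar U\,d\nu_{X'}$. By (4), and by (8) applied to $H'$, the average of this integral is at most $\mu_0+o(1)+C\|\bar v-v\|_2$.

Let $N\to\infty$, then $K\to\infty$, then $\bar v\to v$. ∎

Let $\mathsf d$ be the Wasserstein-1 distance between probability measures, which metrizes weak convergence. For $\nu\in\mathcal M$, put $z(X)=\mathsf d(\nu_X,\nu)$. Then $|\nabla_jz|\le1/N$.

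Call a Lipschitz function $F\ge0$ on the sphere a *barrier for $\nu$* if there are $c,\delta>0$ such that

$$v*\nu'\ge\mu_0+|\nabla F|^2+c\quad\text{a.e. on }\{F>0\},\ \text{whenever }\mathsf d(\nu',\nu)\le2\delta. \tag{15}$$

The condition persists when $\delta$ is decreased.

**Lemma 6.** *Assume (15). Let $\chi$ be a Lipschitz function on the sphere whose gradient vanishes outside $\{F\ge F_0\}$, where $2sF_0>1$. Let $\eta\in[0,1]$ be a fixed Lipschitz function of $\nu_X$ that vanishes for $z>\delta$, and let $\gamma_\eta$ be the unnormalized one-body matrix of $\eta\Gamma\eta$. Then*

$$\operatorname{Tr}\big(\mathbf 1_{\chi=1}\,A\,\mathbf 1_{\chi=0}\,\gamma_\eta\big)\to0$$

*for every bounded one-body operator $A$.*

*Proof.* Apply Lemmas 4 and 5 with

$$f=\exp\big\{\sqrt g\,[F(x_1)-K(z-\delta)_+]\big\},\qquad K=\max F/\delta .$$

We have $|\nabla_Xf|^2\le gf^2[|\nabla F|^2+C/N]$. Where $F(x_1)>0$ and $z<2\delta$, condition (15) makes the integrand in Lemma 4 at least $cgf^2/2$ for large $N$. Elsewhere $f\le1$, and the integrand is at least $-Cg$.

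If $n\ge1$, we obtain $\frac12cg(n-1)-Cg\le Cn\sqrt g$. Hence $n\le C$, and

$$\operatorname{Prob}\big(F(x_1)\ge F_0,\ z\le\delta\big)\le Ce^{-2F_0\sqrt g}=o(1/N). \tag{16}$$

Next, let $Y$ be any symmetric complex Lipschitz function with $|Y|\le1$. The elementary inequality $(\sqrt a-\sqrt b)^2\le\frac14(a-b)\ln(a/b)$ and the double-commutator sum rule give

$$\|[Y,\Gamma^{1/2}]\|_2^2\le\frac\beta4\sum_{k,l}|Y_{kl}|^2(w_k-w_l)(E_l-E_k)=\frac\beta2\langle|\nabla_XY|^2\rangle .$$

Consequently,

$$\big\|Y\Gamma Y^*-\Gamma^{1/2}|Y|^2\Gamma^{1/2}\big\|_1\le\sqrt{2\beta\langle|\nabla_XY|^2\rangle}. \tag{17}$$

Apply (17) to $\eta$ and to $Y=\eta\exp[i\pi\sum_j\chi(x_j)]$. The right side tends to zero in both cases, by $|\nabla_X\eta|^2\le C/N$ and (16). Thus $\|Y\Gamma Y^*-\eta\Gamma\eta\|_1\to0$.

The phase factor in $Y$ reverses the sign of $\mathbf 1_{\chi=1}A\mathbf 1_{\chi=0}$ exactly. The expectation of this operator in $\eta\Gamma\eta$ therefore equals its own negative, up to $o(1)$. ∎

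We now construct the barriers. Fix $\nu\in\mathcal M$ and a small $\tau>0$. For each cluster $i$ we need a function $\chi_i$ that equals one within distance $\tau$ of that cluster and zero within distance $\tau$ of all the others.

*Polyhedral interactions.* Take $F=(1-\tau)(d-\tau)_+$, where $d$ is the Agmon distance to the vertices of $\nu$. We have $|\nabla d|^2\le W$, and $W$ has a positive lower bound on $\{d\ge\tau\}$. Since $v$ is Lipschitz, (15) holds for small $\delta$.

On the Voronoi walls, $d\ge S/2$. Let $\chi_i$ be the indicator of cell $i$, smoothed in a thin layer around its boundary where $d\ge S/2-\tau$. Then $2F_0=(1-\tau)(S-4\tau)$. If $s>1/S$, Lemma 6 applies for small $\tau$.

*Penetrable spheres.* Put

$$d_i(x)=\max_{y\in\mathcal C_i}\angle(x,y),\qquad\omega=\theta-\theta_{M+1},\qquad\bar\theta=\theta-\omega/2 .$$

Every $x$ satisfies $\min_id_i(x)\le\theta_{M+1}$. Otherwise $x$ and a farthest point of each cluster would be $M+1$ points with all mutual angles above $\theta_{M+1}$. In particular, $d_i\le\theta_{M+1}$ on $\mathcal C_i$, while $d_i\ge\theta$ on the other clusters.

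Take

$$F=\frac{1-\tau}{\sqrt M}\Big(\frac\omega2-\tau-|d_i-\bar\theta|\Big)_+ .$$

If $F(x)>0$, then $\theta_{M+1}<d_i(x)<\theta-\tau$. Both $\mathcal C_i$ and some other whole cluster then lie within distance $\theta-\tau$ of $x$. Hence $v*\nu'(x)\ge2/M-2\delta/\tau$ whenever $\mathsf d(\nu',\nu)\le2\delta$. Since $\mu_0=1/M$ and $|\nabla F|^2\le(1-\tau)^2/M$, condition (15) holds for small $\delta$.

Let $\chi_i$ decrease from one to zero as $d_i$ goes from $\bar\theta-\tau$ to $\bar\theta+\tau$. Then $2F_0=(1-\tau)(\omega-4\tau)/\sqrt M$. If $s>\sqrt M/\omega$, Lemma 6 applies for small $\tau$.

*Loss of coherence in Theorems 1 and 2.* Let $A$ be the antipodal map in the polyhedral case, and the operator with kernel $(4\pi)^{-1}\mathbf 1_{\angle(x,y)\ge\theta}$ in the penetrable case. Then $\|A\|\le1$, and $\operatorname{Tr}A\gamma$ equals $G(\pi)$ or $\mathcal O$.

Let $\Pi_i$ project onto the $\tau$-neighborhood of cluster $i$. For small $\tau$, $\Pi_iA\Pi_i=0$. For $i\ne j$, Lemma 6 gives $\operatorname{Tr}\Pi_iA\Pi_j\gamma_\eta\to0$. When $z\le\delta$, at most a fraction $\delta/\tau$ of the particles lies outside these neighborhoods. By the Cauchy–Schwarz inequality,

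$$|\operatorname{Tr}A\gamma_\eta|\le2\sqrt{\delta/\tau}\,\operatorname{Tr}\gamma_\eta+o(1). \tag{18}$$

Cover the compact set $\mathcal M$ by finitely many such balls, with radii at most $\delta_0$. Choose a Lipschitz partition $\sum_{k\ge0}\eta_k^2=1$, where $\eta_0$ vanishes near $\mathcal M$ and each other $\eta_k$ is supported in one ball. By (17), $\sum_k\eta_k\Gamma\eta_k=\Gamma+o(1)$ in trace norm. Cluster order gives $\langle\eta_0^2\rangle\to0$.

Summing (18) yields $\limsup|\operatorname{Tr}A\gamma|\le2\sqrt{\delta_0/\tau}$. Since $\delta_0$ is arbitrary, the limit is zero. ∎

## Rydberg-dressed atoms

It remains to prove the last two statements of Theorem 2. With $y=2R^2(1-t)/\sigma^2$, the interaction is $v=1/(1+y^3)$.

For each radius we give a polynomial $\Omega(y)$ with the zeros required of $r$, and a quadratic $q(y)$ such that $\Omega q=1$ at the three roots of $1+y^3$. Then $v=p+r$, where

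$$r=\frac{\Omega q}{1+y^3},\qquad p=\frac{1-\Omega q}{1+y^3},$$

and $p$ is a polynomial of the required degree.

*Octahedron, $R^2=7\sigma^2/8$.* Here $y=\frac74(1-t)$. Take

$$\Omega=y(7-2y)(4y-7)^2\propto(1-t^2)t^2 .$$

We have $\Omega(-1)=-1089$, and $\Omega\equiv266-115y$ modulo $y^2-y+1$. Therefore

$$q=\frac{151+115y}{53391}-\frac13\Big(\frac1{1089}+\frac{36}{53391}\Big)(y^2-y+1).$$

Division gives, with rounded coefficients,

$$p=1-0.787989\,y+0.204823\,y^2-0.0169871\,y^3 .$$

*Icosahedron, $R^2=7\sigma^2/4$.* Here $y=\frac72(1-t)$. Take

$$\Omega=y(7-y)(5y^2-35y+49)^2\propto(1-t^2)(5t^2-1)^2 .$$

We have $\Omega(-1)=-63368$, and $\Omega\equiv4(2869-1491y)$ modulo $y^2-y+1$. Therefore

$$q=\frac{1378+1491y}{24706252}-\frac13\Big(\frac1{63368}-\frac{113}{24706252}\Big)(y^2-y+1).$$

Division gives, with rounded coefficients,

$$p=1-0.874631\,y+0.297346\,y^2-0.0479027\,y^3+0.00356336\,y^4-0.0000933925\,y^5 .$$

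The endpoint values of $q$ and the Legendre coefficients of $p$ are rational numbers. Their rounded values are:

| | $q$ at $t=1$ | $q$ at $t=-1$ | $p_0$ | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $p_5$ |
|---|---|---|---|---|---|---|---|---|
| Octahedron | $2.30\times10^{-3}$ | $5.19\times10^{-3}$ | 0.275 | 0.452 | 0.236 | 0.036 | | |
| Icosahedron | $5.20\times10^{-5}$ | $3.18\times10^{-4}$ | 0.137 | 0.308 | 0.298 | 0.184 | 0.066 | 0.006 |

In each case $q$ is concave and positive at both endpoints, so it is positive throughout. All the $p_\ell$ are positive, and $v$ is polyhedral.

Finally, $p$ is the Hermite interpolant of $v$ at nodes in $t$ that do not depend on $R$, and the positive factor in $r$ is a constant multiple of the associated divided difference. Both depend continuously on $R$, uniformly in $t$. The strict inequalities therefore persist on an open interval of radii. ∎

## References

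[1] S. Prestipino and P. V. Giaquinta, Phys. Rev. A **99**, 063619 (2019).

[2] M. Ciardi, F. Cinti, G. Pellicane, and S. Prestipino, Phys. Rev. Lett. **132**, 026001 (2024); arXiv:2303.06113.

[3] T. Macrì, F. Maucher, F. Cinti, and T. Pohl, Phys. Rev. A **87**, 061602 (2013).

[4] M. Ciardi, F. Cinti, G. Pellicane, and S. Prestipino, Phys. Rev. B **111**, 024512 (2025).

[5] F. Cinti, M. Ciardi, S. Prestipino, and G. Pellicane, arXiv:2603.04650; F. Cinti, G. Costa, G. Pellicane, S. Prestipino, and M. Ciardi, arXiv:2610.30381.

[6] G. Costa, S. Prestipino, F. Cinti, and M. Ciardi, arXiv:2610.29440.

[7] A. Aftalion, X. Blanc, and R. L. Jerrard, Phys. Rev. Lett. **99**, 135301 (2007).

[8] M. Lewin and P. T. Nam, arXiv:2310.03495.

[9] M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. **254**, 570 (2014).

[10] N. Rougerie and D. Spehner, arXiv:1612.05758; A. Olgiati, N. Rougerie, and D. Spehner, arXiv:2101.08690.

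[11] L. Pitaevskii and S. Stringari, Phys. Rev. Lett. **87**, 180402 (2001).

[12] S. Saccani, S. Moroni, and M. Boninsegni, Phys. Rev. B **83**, 092506 (2011).

[13] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007), building on work of Delsarte and Yudin; D. Bilyk, A. Glazyrin, R. Matzke, J. Park, and O. Vlasiuk, Rev. Mat. Iberoam. **38**, 1129 (2022).

[14] L. Fejes Tóth, *Regular Figures* (Pergamon, 1964).

[15] J. Cheeger and S.-T. Yau, Comm. Pure Appl. Math. **34**, 465 (1981); P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); B. Simon, Ann. Math. **120**, 89 (1984).
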